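\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\ld}{ld}

\begin{document}

\title[Decoupling in noncommutative $L^p$-spaces]{Decoupling in
noncommutative $L^p$-spaces for all $p>0$, and the logarithmic
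threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be the sum of an adapted sequence of random operators
affiliated with a semifinite von Neumann algebra, and let $g$ be the
sum of its decoupled tangent sequence. For a function $\Phi$ of
moderate growth consider the inequality
\[\E\,\tau\Phi(|f|)\leq C\,\E\,\tau\Phi(|g|).\qquad (*)\]
In commutative algebras it holds for every such $\Phi$. We prove that
$(*)$ holds in all semifinite algebras if and only if
$t\mapsto\Phi(e^t)$ is equivalent to a convex function. In particular
it holds for $\log(1+t)$ and fails for every function of slower
growth, and all noncommutative $L^p$-spaces with $0<p<\infty$ have the
decoupling property. We also extend the theorem of Cox and Veraar on
$L^1(S;Y)$ to the K\"othe--Bochner spaces and symmetric operator
spaces built on any power of a UMD function space.
\end{abstract}

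\maketitle

\section{Introduction}

Fix a probability space $(\Omega,\mathcal A,\P)$ with a filtration
$(\F_n)_{n=0}^N$, and a complete metrizable topological vector space
$X$. Random variables in $X$ are always Borel measurable and separably
valued. For an adapted sequence $(d_n)_{n=1}^N$ in $X$ let $\pi_n$ be
the conditional law of $d_n$ given $\F_{n-1}$. Two adapted sequences
are \emph{tangent} if these conditional laws agree. A \emph{decoupled
tangent sequence} of $(d_n)$ is a sequence $(e_n)$, defined on an
extension of $\Omega$, whose conditional law given $\F_N$ is
$\pi_1\otimes\dots\otimes\pi_N$. These notions are due to Kwapie\'n
and Woyczy\'nski, see \cite{KW}. The sequence $(e_n)$ has the same law
as the tangent sequence with the (CI) condition used in \cite{CV1}. We
write
\[f_n=\sum_{k\le n}d_k,\qquad g_n=\sum_{k\le n}e_k,\qquad f=f_N,
\qquad g=g_N.\]

\begin{example}\label{ex:basic}
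Suppose that $d_n=\xi_nv_n$, where $v_n$ is $\F_{n-1}$-measurable and
the scalar variable $\xi_n$ is $\F_n$-measurable and independent of
$\F_{n-1}$. Then one may take $e_n=\xi_n'v_n$, with $(\xi_n')$ a copy
of $(\xi_n)$ independent of $\F_N$.
\end{example}

A quasi-Banach space $X$ has the \emph{decoupling property} if for
each $0<p<\infty$ there is a constant $C$, independent of $N$ and of
the filtration, such that
\begin{equation}\label{eq:dec}
\E\|f\|^p\le C\,\E\|g\|^p
\end{equation}
for all adapted sequences in $L^p(\Omega;X)$ and their decoupled
tangent sequences. It is enough to have \eqref{eq:dec} for one value
of $p$ \cite[Section 4]{CV2}. In a Banach space it is also enough to
consider martingale differences (see Lemma \ref{lem:red}).

By results of McConnell \cite{Mc} and Hitczenko, UMD spaces have this
property. The main theorem of Cox and Veraar \cite{CV1} says that
$L^1(S)$ has it too, and more generally $L^1(S;Y)$ with $Y$ a UMD
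space. Their paper ends with the question whether the same is true of
the trace class $\mathcal S_1$. In \cite{CV2} they treated $L^p(S;Y)$
for all $0<p<\infty$ and all $Y$ with the decoupling property. Cox and
Geiss \cite{CG} studied which conditional laws need to be tested, and
van Neerven \cite{vN} recently separated the related one-sided UMD
properties from UMD among superreflexive spaces.

The results on $L^p(S;Y)$ come from Fubini's theorem, which does not
apply to operators. Moreover, some properties of commutative
$L^p$-spaces with $p\le1$ are lost in the Schatten classes. The space
$\mathcal S_1$ is not an analytic UMD space \cite{HP}, and for $p<1$
the space $\mathcal S_p$ fails decoupling for Rademacher chaos
\cite{Ka}, which is a different inequality from \eqref{eq:dec}. On the
positive side, Pisier and Ricard \cite{PR} proved the noncommutative
Khintchine inequalities for $0<p<1$; see also \cite{Ca}. These concern
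sums with deterministic coefficients.

We will prove \eqref{eq:dec} for noncommutative $L^p$-spaces in the
whole range $0<p<\infty$. This follows from a complete description of
the trace functionals of moderate growth that decouple. Call a
function $\Phi\not\equiv0$ on $[0,\infty)$ \emph{moderate} if it is
continuous and nondecreasing, $\Phi(0)=0$, and
$\Phi(2t)\le\alpha\Phi(t)$ for some $\alpha\ge1$ and all $t$. For
scalar sequences one has $\E\Phi(|f|)\le C\,\E\Phi(|g|)$ for every
moderate $\Phi$, see \cite{H1} and \cite[Chapter 5]{KW}. Theorem
\ref{thm:main} shows that for operators the corresponding inequality
holds precisely when $\Phi(e^t)$ is equivalent to a convex function of
$t$. Theorem \ref{thm:lattice} then extends the result on $L^1(S;Y)$
to a large class of K\"othe--Bochner spaces and symmetric operator
spaces. We do not look for best constants.

We end this section with notation. Unless stated otherwise, $\M$ is a
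von Neumann algebra with a normal semifinite faithful trace $\tau$.
The generalized singular values $\mu_t(x)$ of $\tau$-measurable
operators satisfy \cite{FK}
\[\mu_t(x^*)=\mu_t(x),\quad \mu_t(axc)\le\|a\|\,\|c\|\,\mu_t(x),\quad
\mu_{s+t}(x+y)\le\mu_s(x)+\mu_t(y).\]
For moderate $\Phi$ put
$\rho_\Phi(x)=\tau\Phi(|x|)=\int_0^\infty\Phi(\mu_t(x))\,dt$. The last
inequality above gives
\begin{equation}\label{eq:quasi}
\rho_\Phi(x+y)\le2\alpha\big(\rho_\Phi(x)+\rho_\Phi(y)\big).
\end{equation}
The space $L^\Phi(\M)=\{x:\rho_\Phi(x)<\infty\}$ carries the topology
in which $x_n\to x$ means $\rho_\Phi(x_n-x)\to0$. By spectral
truncation, the space $\M_0$ of bounded operators whose supports have
finite trace is dense in it. By $(r_n)$ we denote a Rademacher
sequence independent of all other variables.

\section{Results}

Our main result is the following characterization.

\begin{theorem}\label{thm:main}
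For a moderate function $\Phi$ the following are equivalent.
\begin{enumerate}
\item There is a constant $C$ such that for every $(\M,\tau)$, every
adapted sequence $(d_n)_{n=1}^N$ in $L^\Phi(\M)$ with
$\E\rho_\Phi(d_n)<\infty$, and its decoupled tangent sequence,
\begin{equation}\label{eq:main}
\E\,\tau\Phi(|f|)\le C\,\E\,\tau\Phi(|g|).
\end{equation}
\item Inequality \eqref{eq:main} holds for all finitely valued
martingale difference sequences of matrices, with the usual trace and
a constant independent of $N$ and of the size of the matrices.
\item There are a convex function $\psi:\R\to\R$ and $K\ge1$ such that
\[\psi(t)\le\Phi(e^t)\le K\psi(t),\qquad t\in\R.\]
\end{enumerate}
If (3) holds, the constant in (1) depends only on $\alpha$ and $K$.
\end{theorem}

\begin{remark}\label{rem:ex}
(i) Condition (3) forces $\liminf_{t\to\infty}\Phi(t)/\log t>0$. Hence
\eqref{eq:main} fails for all bounded $\Phi$, and it holds for
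$\Phi(t)=\log^\gamma(1+t)$ if and only if $\gamma\ge1$.

(ii) Condition (3) holds if $\Phi(t)/t^a$ is nondecreasing for some
$a>0$. In that case $\int_0^t\Phi(u)\,du/u$ lies between
$\Phi(t/2)\log2$ and $\Phi(t)/a$, and it is a convex function of
$\log t$.
\end{remark}

\begin{corollary}\label{cor:Lp}
For every von Neumann algebra $\M$, semifinite or not, and every
$0<p<\infty$, the space $L^p(\M)$ has the decoupling property. There
is an absolute constant $C$ such that
\[\E\|f\|_p^p\le C\,\E\|g\|_p^p,\qquad 0<p\le2.\]
\end{corollary}

The case $p=1$ answers the question in \cite{CV1} about
$\mathcal S_1$.

We will use three known inequalities. Let $X$ be a UMD space and
$1<p<\infty$. Tangent martingale difference sequences in $X$ satisfy
\begin{equation}\label{eq:T}
\E\Big\|\sum_nd_n\Big\|^p\lesssim_{p,X}\E\Big\|\sum_ne_n\Big\|^p
\lesssim_{p,X}\E\Big\|\sum_nr_ne_n\Big\|^p .
\end{equation}
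For a filtration $(\G_n)$ and arbitrary $u_n\in L^p(\Omega;X)$,
Bourgain's version of Stein's inequality reads
\begin{equation}\label{eq:S}
\E\Big\|\sum_nr_n\E(u_n|\G_n)\Big\|^p\lesssim_{p,X}
\E\Big\|\sum_nr_nu_n\Big\|^p .
\end{equation}
Both can be found in \cite[Sections 4.2 and 4.4]{HNVW}. For
$2\le q<\infty$ the space $L^q(\M)$ is UMD, and self-adjoint
$x_n\in L^q(\M)$ satisfy Lust-Piquard's Khintchine inequality
\begin{equation}\label{eq:K}
\tau\Big(\Big(\sum_nx_n^2\Big)^{q/2}\Big)
\le\E\Big\|\sum_nr_nx_n\Big\|_q^q
\le K_q\,\tau\Big(\Big(\sum_nx_n^2\Big)^{q/2}\Big),
\end{equation}
see \cite[Sections 6 and 7]{PX}.

Call $(d_n)$ \emph{simple} if it takes its values in a finite set
$V=-V$, and \emph{symmetric} if all $\pi_n$ are symmetric. For a
simple sequence we realize $(e_n)$ as the coordinates on
$\Omega\times V^N$, with the measure
$\P(d\omega)\prod_n\pi_n(\omega,dx_n)$, and we set
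\[\HH_n=\F_n\vee\sigma(e_1,\dots,e_n).\]
Given $\HH_{n-1}$, the variables $d_n$ and $e_n$ are then independent
and both have law $\pi_n$. The symmetrization in the next lemma is
Hitczenko's \cite{H2}.

\begin{lemma}\label{lem:red}
Let $X=L^\Phi(\M)$ and $\rho=\rho_\Phi$, or let $X$ be a quasi-Banach
space and $\rho=\|\cdot\|^p$. Let $c$ be such that
$\rho(x+y)\le c(\rho(x)+\rho(y))$. Suppose that
$\E\rho(f)\le C\,\E\rho(g)$ for all simple symmetric sequences with
values in a dense subspace $X_0$. Then the same holds for all adapted
sequences with $\E\rho(d_n)<\infty$, with a constant depending only on
$c$ and $C$.
\end{lemma}

\begin{proof}
Let $(d_n)$ be simple with values in $X_0$. The sequence $(d_n-e_n)$
is simple and symmetric for $(\HH_n)$. Its decoupled sum has the law
of $g'-g''$, where $g'$ and $g''$ are copies of $g$ that are
conditionally independent given $\F_N$. Therefore
\[\E\rho(f)\le c\,\E\rho(f-g)+c\,\E\rho(g)\le(2c^2C+c)\,\E\rho(g).\]
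In the general case choose $x_0=0,x_1,x_2,\dots$ in $X_0$ whose
closure contains the ranges of the $d_n$. Let $\chi_m(x)$ be the first
of $x_0,\dots,x_m$ that minimizes $\rho(x-x_i)$. Then $(\chi_m(e_n))$
is a decoupled tangent sequence of $(\chi_m(d_n))$, and by dominated
convergence
\[\E\rho(d_n-\chi_m(d_n))=\E\rho(e_n-\chi_m(e_n))\to0.\]
Passing to the limit costs at most a factor $c^2$.
\end{proof}

In the next three lemmas we assume that $\tau(1)<\infty$. For
invertible $z\in\M$ let $\ld z=\tau\log|z|$ be the logarithm of the
Fuglede--Kadison determinant. It satisfies $\ld(zz')=\ld z+\ld z'$
\cite{FuK}, it is nonpositive on contractions, and it is increasing on
positive operators. For $x\in\M$ and positive invertible $A\in\M$ put
\[\ell(x)=\tau\log(1+x^*x),\qquad
\|x\|_A=\|A^{-1/2}xA^{-1/2}\|_2 .\]
We have $\ell(x)=\ell(x^*)\le\|x\|_2^2$, and $\ell$ does not increase
when $x$ is multiplied by a contraction on either side. It follows
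that
\begin{equation}\label{eq:delta}
\delta(A,x^*x):=\ld(A+x^*x)-\ld A=\ell(xA^{-1/2})
\end{equation}
is a decreasing function of $A$. So is $\|x\|_A$. If $1+xy$ is
invertible, then
\begin{equation}\label{eq:CS}
2\ld(1+xy)\le\ell(x)+\ell(y).
\end{equation}
Indeed, $1+xy$ is the product of the row $(1,x)$ and the column
$(1,y)^{\mathrm T}$, so that
$(1+xx^*)^{-1/2}(1+xy)(1+y^*y)^{-1/2}$ is a contraction.

To self-adjoint $x_1,\dots,x_N\in\M$ we attach the \emph{scaling
sequence}
\begin{equation}\label{eq:scaling}
A_0=1,\qquad A_n=A_{n-1}+x_nA_{n-1}^{-1}x_n .
\end{equation}
It will play the part of a square function. It is increasing, and
$A_n$ depends only on $x_1,\dots,x_n$.

\begin{lemma}\label{lem:upper}
Let $(d_n)$ and $(e_n)$ be bounded sequences of self-adjoint random
elements of $\M$ which are tangent and symmetric with respect to a
filtration $(\HH_n)$. If $(A_n)$ is the scaling sequence of $(e_n)$,
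then
\[\E\,\ell(f)\le3\,\E\ld A_N .\]
\end{lemma}

\begin{proof}
We follow the process $\ld(A_n+if_n)$, which starts at $0$. Fix $n$,
and write $A=A_{n-1}$ and $\tilde x=A^{-1/2}xA^{-1/2}$. The operators
$U=(1+i\tilde f_{n-1})^{-1}$ and $U'=(1+i\tilde f_n)^{-1}$ are
contractions. We have
\[\ld(A+if_{n-1}\pm id_n)-\ld(A+if_{n-1})=\ld(1\pm iU\tilde d_n).\]
By \eqref{eq:CS} the average over the two signs is
$\frac12\ld(1+(U\tilde d_n)^2)\le\frac12\ell(\tilde d_n)$. Since $A$
and $f_{n-1}$ are $\HH_{n-1}$-measurable, symmetry and tangency give
\[\E\ld(A+if_n)-\E\ld(A+if_{n-1})\le\tfrac12\E\,\ell(\tilde d_n)
=\tfrac12\E\,\ell(\tilde e_n).\]
Next, $A_n=A^{1/2}(1+\tilde e_n^2)A^{1/2}$, so \eqref{eq:CS} yields
\[\ld(A_n+if_n)-\ld(A+if_n)=\ld(1+U'\tilde e_n^2)\le\ell(\tilde e_n).\]
As $\ell(\tilde e_n)=\ld A_n-\ld A_{n-1}$, summing over $n$ gives
$\E\ld(A_N+if)\le\frac32\E\ld A_N$.

For $B\ge1$ one has
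$1+B^{1/2}x^*xB^{1/2}\le B^{1/2}(1+x^*x)B^{1/2}$, and hence
$\ell(xB^{1/2})\le\ell(x)+\ld B$. Using this on both sides of $f$ we
obtain
\[\ell(f)\le\ell(A_N^{-1/2}fA_N^{-1/2})+2\ld A_N=2\ld(A_N+if).
\qedhere\]
\end{proof}

The next lemma compares the scaling sequence with an arbitrary
operator $D$, which may depend on all the $x_n$. It is a potential
argument of the kind used to analyse online algorithms.

\begin{lemma}\label{lem:online}
Let $(A_n)$ be the scaling sequence of $(x_n)$. For every $D\ge1$ in
$\M$,
\[\sum_n\|x_n\|_{A_n}^2\le\ld A_N\le\ld(A_N+D-1)
\le2\ld D+\sum_n\|x_n\|_D^2 .\]
\end{lemma}

\begin{proof}
With $T=A_n^{-1/2}A_{n-1}A_n^{-1/2}$ we have
\[\|x_n\|_{A_n}^2\le\tau(A_n^{-1}x_nA_{n-1}^{-1}x_n)=\tau(1-T)
\le-\ld T=\ld A_n-\ld A_{n-1}.\]
This gives the first inequality, and the second is clear.

For the third let $B_n=A_n+D-1$, so that $B_n\ge A_n$ and $B_n\ge D$.
Fix $n$ and write $A=A_{n-1}$, $B=B_{n-1}$, $P=x_nA^{-1}x_n$ and
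$Q=x_nB^{-1}x_n$. Then $Q\le P$. Since $\delta$ decreases in its first
argument,
\[\delta(B,P)-\delta(B,Q)=\delta(B+Q,P-Q)\le\delta(A+Q,P-Q)
=\delta(A,P)-\delta(A,Q).\]
By \eqref{eq:delta} and the self-adjointness of $x_n$,
\[\delta(A,Q)=\ell(B^{-1/2}x_nA^{-1/2})=\ell(A^{-1/2}x_nB^{-1/2})
=\delta(B,P),\]
and $\delta(B,Q)\le\|x_n\|_B^2\le\|x_n\|_D^2$. Thus
$2\delta(B,P)\le\delta(A,P)+\|x_n\|_D^2$, that is,
\[2(\ld B_n-\ld B_{n-1})\le\ld A_n-\ld A_{n-1}+\|x_n\|_D^2 .\]
Now sum over $n$ and use $B_0=D$ and $\ld A_N\le\ld B_N$.
\end{proof}

For $b>2$ let
\[\Phi_b(t)=\log(1+t^b),\qquad\rho_b=\rho_{\Phi_b}.\]
We need a Khintchine inequality for $\rho_b$, in the spirit of
\cite{PR,Ca}. Its proof starts from the equation for operator-valued
semicircular elements solved by Helton, Rashidi Far and Speicher
\cite{HRS}, which is a regularized form of operator scaling \cite{Gu}.

\begin{lemma}\label{lem:khin}
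Let $b>2$ and let $x_1,\dots,x_N\in\M$ be self-adjoint. There are a
projection $P$ and an operator $D\ge1$ in $\M$, both unaffected by
changes of sign of the $x_n$, such that $u_n=Px_nP$ and $v_n=x_n-u_n$
satisfy
\[\E\Big\|\sum_nr_nu_n\Big\|_b^b+\ld D+\sum_n\|v_n\|_D^2
\lesssim_b\E\rho_b\Big(\sum_nr_nx_n\Big).\]
\end{lemma}

\begin{proof}
We first find $M\ge1$ with
\begin{equation}\label{eq:dyson}
M=1+\sum_nx_nM^{-1}x_n .
\end{equation}
Let $\Gamma(M)$ be the right-hand side and let
$c=\|\sum_nx_n^2\|$. The map $\Gamma$ preserves the order interval
$[1,1+c]$. If $M,M'$ lie in it and $M'\le(1+\theta)M$ with
$\theta\ge0$, then
\[\Gamma(M)\le(1+\theta)\Gamma(M')-\theta
\le\Big(1+\frac{c\theta}{1+c}\Big)\Gamma(M').\]
Applying this in both directions shows that the iterates
$\Gamma^j(1)$ converge in norm. Their limit $M$ solves
\eqref{eq:dyson} and does not depend on the signs of the $x_n$.

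Put $P_\lambda=\one_{(\lambda,\infty)}(M)$, $P=1-P_2$ and $D=P+P_2M$.
Further let
\[y_n=M^{-1/2}x_nM^{-1/2},\qquad G=\sum_nr_nx_n,\qquad
H=\sum_nr_ny_n .\]
By \eqref{eq:dyson}, $s:=\sum_ny_n^2=1-M^{-1}\le1$.

\smallskip
{\em Step 1. The small part.}
For $t\ge0$ and $0<\theta\le1$ we have
$\min(t,1)\ge\theta t-\theta^2t^2$. Take $\theta=1/(2K_{2b})$. From
$\mu_t(H)\le\mu_t(G)$, \eqref{eq:K} and $s\le1$ we get
\[2\E\rho_b(G)\ge\E\,\tau\min(|H|^b,1)
\ge\theta\tau(s^{b/2})-\theta^2K_{2b}\tau(s^b)
\ge\tfrac\theta2\tau(s^{b/2}).\]
Since $\sum_nr_nu_n=PM^{1/2}HM^{1/2}P$ and $PM\le2$, it follows that
\[\E\Big\|\sum_nr_nu_n\Big\|_b^b\le2^bK_b\,\tau(s^{b/2})
\lesssim_b\E\rho_b(G).\]

\smallskip
{\em Step 2. The large part.}
The inequality $(z+z^*)^2\le2(z^*z+zz^*)$ gives
\[\E H^4=s^2+\sum_{k<n}(y_ky_n+y_ny_k)^2\le s^2+2\sum_ny_nsy_n\le3 .\]
Let $\lambda\ge2$. The operator $|HP_\lambda|$ is supported by
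$P_\lambda$, and
\[\E\|HP_\lambda\|_2^2=\tau(P_\lambda s)\ge\tfrac12\tau(P_\lambda),
\qquad\E\|HP_\lambda\|_4^4\le\E\,\tau(P_\lambda H^4)
\le3\tau(P_\lambda).\]
Splitting the second moment at $|HP_\lambda|=\frac12$ and applying the
Cauchy--Schwarz inequality, we find
$\tau(P_\lambda)\le48\,\E\,\tau\one_{(1/2,\infty)}(|HP_\lambda|)$. Now
$HP_\lambda=M^{-1/2}GM^{-1/2}P_\lambda$, so that
$\mu_t(HP_\lambda)\le\lambda^{-1/2}\mu_t(G)$. Hence
\[\tau(P_\lambda)\le48\,\E\,\tau\one_{(\lambda,\infty)}(4G^2),\]
and therefore
\begin{align*}
\ld D&=\tau(P_2)\log2+\int_2^\infty\tau(P_\lambda)\frac{d\lambda}\lambda\\
&\le48\,\E\,\tau\big(\one_{(2,\infty)}(4G^2)\log(4G^2)\big)
\lesssim_b\E\rho_b(G).
\end{align*}
Finally $D\ge M/2$, and so
\[\sum_n\|v_n\|_D^2\le4\sum_n\|y_n-Py_nP\|_2^2\le8\tau(P_2s)
\le\frac8{\log2}\ld D.\qedhere\]
\end{proof}

We now prove the theorem for the functions $\Phi_b$. The decomposition
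in Lemma \ref{lem:khin} is not adapted. We replace it by its adapted
projection and estimate the error in $L^2$. The absorption argument
used for this was suggested by the gluing of $K$-closed couples due to
Kislyakov and Xu \cite{KX}.

\begin{proposition}\label{prop:b}
Let $b>2$. For every $(\M,\tau)$ and every simple symmetric sequence
with values in $\M_0$ one has $\E\rho_b(f)\lesssim_b\E\rho_b(g)$.
\end{proposition}

\begin{proof}
The finitely many values lie in a corner of $\M$ of finite trace, so
we may assume $\tau(1)<\infty$. The real-linear map
$x\mapsto\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$
doubles $\rho_b$, so we may also assume that all values are
self-adjoint. Let $\kappa=\E\rho_b(g)$. Implicit constants depend only
on $b$.

\smallskip
{\em Step 1. An adapted decomposition.}
Apply Lemma \ref{lem:khin} to $x_n=e_n$ at each point of
$\Omega\times V^N$. This gives simple random variables $u_n$, $v_n$
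and $D$. Changing the sign of one coordinate $e_n$ preserves the
measure, so
\begin{equation}\label{eq:off}
\E\Big\|\sum_nr_nu_n\Big\|_b^b+\E\ld D+\E\sum_n\|v_n\|_D^2
\lesssim\kappa .
\end{equation}
The $\sigma$-algebras $\G_n=\HH_{n-1}\vee\sigma(e_n)$ increase with
$n$. We have $\E(u_n|\G_n)=\phi_n(e_n)$, where
\[\phi_n(x)=\frac{\E(u_n\one_{\{e_n=x\}}|\HH_{n-1})}{\pi_n(\{x\})},
\qquad x\in V,\]
and $0/0=0$. Changing the sign of $e_n$ fixes $\HH_{n-1}$ and changes
the sign of $u_n$. Hence $\phi_n(-x)=-\phi_n(x)$. Put
\[d_n'=\phi_n(d_n),\qquad e_n'=\phi_n(e_n),\qquad
d_n''=d_n-d_n',\qquad e_n''=e_n-e_n' .\]
These sequences are bounded and symmetric with respect to $(\HH_n)$.
Moreover $(d_n')$ is tangent to $(e_n')$, and $(d_n'')$ is tangent to
$(e_n'')$. By \eqref{eq:T}, \eqref{eq:S} and \eqref{eq:off},
\begin{equation}\label{eq:good}
\E\Big\|\sum_nd_n'\Big\|_b^b\lesssim\E\Big\|\sum_nr_ne_n'\Big\|_b^b
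\lesssim\kappa .
\end{equation}
Let $w_n=u_n-e_n'$ and $W=\sum_nw_n^2$. By construction, and by
\eqref{eq:K}, \eqref{eq:off} and \eqref{eq:good},
\begin{equation}\label{eq:w}
e_n''=v_n+w_n,\qquad\E(w_n|\G_n)=0,\qquad
\E\,\tau(W^{b/2})\lesssim\kappa .
\end{equation}

\smallskip
{\em Step 2. Reduction to an $L^2$-estimate.}
Let $m=\kappa+\E\,\tau(W)$, which is finite. Let $(A_n)$ be the
scaling sequence of $(e_n'')$, and let $B_n=A_n+D-1$. Lemma
\ref{lem:online} gives
\begin{equation}\label{eq:m}
\E\sum_n\|e_n''\|_{A_n}^2\le\E\ld A_N\le\E\ld B_N
\le2\E\Big(\ld D+\sum_n\|v_n\|_D^2+\tau(W)\Big)\lesssim m .
\end{equation}
By Lemma \ref{lem:upper}, $\E\,\ell(\sum_nd_n'')\lesssim m$. Since
$\Phi_b(t)\le t^b$ and $\Phi_b(t)\le\frac b2\log(1+t^2)$, we obtain
$\E\rho_b(f)\lesssim m$ from \eqref{eq:quasi} and \eqref{eq:good}. It
remains to show that $m\lesssim\kappa$.

\smallskip
{\em Step 3. Proof that $m\lesssim\kappa$.}
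Let $Q=1-B_N^{-1}$. Then $0\le Q\le1$ and $\tau(Q)\le\ld B_N$. By
H\"older's inequality, \eqref{eq:w} and \eqref{eq:m},
\begin{equation}\label{eq:Q}
\E\,\tau(QW)\le(\E\,\tau(Q))^{1-2/b}\,(\E\,\tau(W^{b/2}))^{2/b}
\lesssim m^{1-2/b}\kappa^{2/b}.
\end{equation}
Fix $n$ and write $a=A_n^{-1}$, $c=B_n^{-1}$, $h=e_n''$, $v=v_n$ and
$w=w_n$. We have $1-Q\le c\le a\le1$ and $c\le D^{-1}$. In particular
$1-c\le Q$, $0\le a-c\le Q$ and $a-c\le a$. The operator $aha$ is
$\G_n$-measurable, so $\E\,\tau(waha)=0$ by \eqref{eq:w}. Since
$h=v+w$,
\[w-aha=(w-cwc)-cvc-(a-c)ha-ch(a-c).\]
We pair each term on the right with $w$. For the first two,
\begin{align*}
\tau(w(w-cwc))&=\tau(w(1-c)w)+\tau(wcw(1-c))\le2\tau(Qw^2),\\
|\tau(wcvc)|&\le\|c^{1/2}wc^{1/2}\|_2\,\|c^{1/2}vc^{1/2}\|_2
\le\|w\|_2\|v\|_D .
\end{align*}
For the last two,
\begin{align*}
|\tau(w(a-c)ha)|&\le\|a^{1/2}w(a-c)^{1/2}\|_2\,\|(a-c)^{1/2}ha^{1/2}\|_2,\\
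|\tau(wch(a-c))|&\le\|(a-c)^{1/2}wc^{1/2}\|_2\,\|c^{1/2}h(a-c)^{1/2}\|_2,
\end{align*}
and each right-hand side is at most $\tau(Qw^2)^{1/2}\|h\|_{A_n}$.
Take expectations and sum over $n$. By the Cauchy--Schwarz inequality,
\eqref{eq:off}, \eqref{eq:m} and \eqref{eq:Q},
\[\E\,\tau(W)\lesssim m^{1-2/b}\kappa^{2/b}+m^{1/2}\kappa^{1/2}
+m^{1-1/b}\kappa^{1/b}.\]
As $\kappa\le m$, this gives $m\lesssim m^{1-1/b}\kappa^{1/b}$. Hence
$m\lesssim\kappa$.
\end{proof}

The necessity of condition (3) comes from the following example. In it
a single large singular value of $g$ offsets many singular values of
$f$ of order one.

\begin{example}\label{ex:neg}
Let $0<\e<1$, $R\ge3$ and $N\ge1$. There is a simple symmetric
sequence of matrices such that, for every moderate $\Phi$ and every
$\lambda>0$,
\begin{align*}
\E\rho_\Phi(2\lambda f)&\ge(\e N-1)\Phi(\lambda),\\
\E\rho_\Phi(2\lambda g)&\le\alpha^2\big(\Phi(\lambda R^{N+1})
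+\e^2N\Phi(\lambda)+N\Phi(\lambda/R)\big).
\end{align*}
\end{example}

\begin{proof}
Let $\xi_1,\dots,\xi_N$ be independent, with $\P(\xi_n=\pm1)=\e/2$ for
each sign and $\P(\xi_n=0)=1-\e$. Use the filtration they generate.
Number rows and columns from $0$ to $N$, and define the row vectors
\[z_n=(1,|\xi_1|R^{-1},\dots,|\xi_n|R^{-n},0,\dots,0).\]
Let $d_n$ be the matrix whose $n$th row is $\xi_nR^nz_{n-1}$ and whose
other rows vanish. By Example \ref{ex:basic}, the $n$th row of $e_n$
is $\xi_n'R^nz_{n-1}$.

Let $\Xi$ and $\Xi'$ be the diagonal matrices with entries
$0,\xi_1,\dots,\xi_N$ and $0,\xi_1',\dots,\xi_N'$. Let $T$ have entry
$R^{n-j}$ at $(n,j)$ for $n<j$, and $0$ elsewhere. Then
$\|T\|\le1/(R-1)\le\min(1/2,2/R)$. Writing
$z_{n-1}=z_N-(z_N-z_{n-1})$ we obtain
\[f=L-\Xi-\Xi T|\Xi|,\qquad g=L'-\Xi'|\Xi|-\Xi'T|\Xi|,\]
where all rows of $L$ and $L'$ are multiples of $z_N$. So $L$ and $L'$
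have rank at most one.

Let $\nu$ be the rank of $\Xi$ and $\nu'$ that of $\Xi'|\Xi|$. Then
$\E\nu=\e N$ and $\E\nu'=\e^2N$. At least $\nu-1$ singular values of
$f$ are $\ge1/2$. The largest singular value of $g$ is at most
$2\sum_{n=1}^NR^n\le R^{N+1}$, the next $\nu'$ are at most $2$, and
the remaining ones are at most $2/R$. Both estimates follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\varphi(t)=\Phi(e^t)$. Assertion (2) is a special case of (1).

\smallskip
{\em Step 1. (2) implies (3).}
Let $C\ge1$ be the constant in (2), and let $\e=1/(4C\alpha^2)$ and
$N_0=2/\e$. Apply (2) to Example \ref{ex:neg} with $\lambda=e^t$ and
$R=e^a$. After absorbing the middle term we get
\begin{equation}\label{eq:three}
\varphi(t)\le\e^{-2}\big(\varphi(t-a)+N^{-1}\varphi(t+(N+1)a)\big),
\qquad a\ge\log3,\ N\ge N_0 .
\end{equation}
We claim that for some $K$, all $t\in\R$ and all $a,h>0$,
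\begin{equation}\label{eq:chord}
\varphi(t)\le K\Big(\frac h{a+h}\,\varphi(t-a)
+\frac a{a+h}\,\varphi(t+h)\Big).
\end{equation}
If $h\le(N_0+2)a$, this follows from $\varphi(t)\le\varphi(t+h)$.
Suppose that $h>(N_0+2)a$, so that $h/(a+h)\ge1/2$. If $a<\log3$, use
$\varphi(t)\le\alpha^2\varphi(t-a)$. If $a\ge\log3$, use
\eqref{eq:three} with $N=\lfloor h/a\rfloor-1$. This integer satisfies
$N\ge N_0$, $(N+1)a\le h$ and $1/N\le4a/(a+h)$. So \eqref{eq:chord}
holds in all cases.

The greatest convex minorant $\psi$ of a nonnegative function
$\varphi$ on the line is, at each point, the infimum of the chords of
$\varphi$ over that point. Hence \eqref{eq:chord} gives
$\psi\le\varphi\le K\psi$.

\smallskip
{\em Step 2. (3) implies (1).}
The convex function $\psi$ is nonnegative and tends to $0$ at
$-\infty$. Thus $\psi(t)=\int(t-s)_+\,d\nu(s)$ with $\nu=\psi''\ge0$.
Let $b=3+\log_2\alpha$ and
\[\Theta(t)=\int_\R\Phi_b(e^{t-s})\,d\nu(s).\]
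Since $\Phi_b(e^u)\ge u_+$, we have $\Theta\ge\psi\ge\varphi/K$. The
second derivative $k$ of $u\mapsto\Phi_b(e^u)$ satisfies
$0\le k(u)\le b^2e^{-b|u|}$, and
$\Phi_b(e^t)=\int(t-u)_+k(u)\,du$. Also
$\psi(t-u)\le\varphi(t+|u|)\le\alpha e^{(b-3)|u|}\varphi(t)$.
Therefore
\[\Theta(t)=\int_\R\psi(t-u)k(u)\,du\le\alpha b^2\varphi(t).\]
So $\rho_\Phi(x)$ is equivalent to $\int\rho_b(e^{-s}x)\,d\nu(s)$,
with constants depending only on $\alpha$ and $K$. Apply Proposition
\ref{prop:b} to $(e^{-s}d_n)$ and integrate with respect to $\nu$.
This proves \eqref{eq:main} for simple symmetric sequences in $\M_0$,
and Lemma \ref{lem:red} gives (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Lp}]
For semifinite $\M$ apply Theorem \ref{thm:main} to $\Phi(t)=t^p$,
with $K=1$ and $\alpha=\max(4,2^p)$. This gives \eqref{eq:dec} for the
exponent $p$, and hence for all exponents.

For general $\M$ it suffices by Lemma \ref{lem:red} to consider simple
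sequences. Their values lie in the $L^p$-space of a $\sigma$-finite
corner of $\M$. By Haagerup's reduction theorem
\cite[Theorem 3.1]{HJX}, for $0<p<\infty$ that space embeds
isometrically into the closure of an increasing union of $L^p$-spaces
over finite von Neumann algebras. Approximating the finitely many
values gives the inequality.
\end{proof}

We now return to the spaces $L^1(S;Y)$ of \cite{CV1}. Let $Z$ be a
Banach function space over a $\sigma$-finite measure space $S$, and
let $0<q<\infty$. The \emph{power} $E=Z^q$ consists of the functions
$x$ with $|x|^{1/q}\in Z$, with $\|x\|_E=\||x|^{1/q}\|_Z^q$. For
instance $L^1=(L^2)^2$, and up to an equivalent quasi-norm every
Lorentz space $L^{p,r}$ with $0<p,r<\infty$ is a power of a UMD space.
The space $E(Y)$ consists of the strongly measurable $x:S\to Y$ with
$\|x(\cdot)\|_Y\in E$. If $Z$ is rearrangement invariant on
$(0,\infty)$, then $E(\M)$ is the space of $\tau$-measurable $x$ with
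$\mu(x)\in E$, quasi-normed by $\|\mu(x)\|_E$. For the UMD property of
symmetric operator spaces see \cite{HS}; the spaces below need not be
locally convex.

\begin{theorem}\label{thm:lattice}
Let $Z$ be a UMD Banach function space, let $0<q<\infty$, and let
$E=Z^q$.
\begin{enumerate}
\item If a quasi-Banach space $Y$ has the decoupling property, then so
does $E(Y)$.
\item If $Z$ is rearrangement invariant on $(0,\infty)$, then $E(\M)$
has the decoupling property for every $(\M,\tau)$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{CV1} is part (1) with $E=L^1(S)$ and $Y$ a
UMD space. The proof uses two facts about UMD Banach function spaces
$Z$. First, $Z^\theta$ is UMD for $0<\theta\le1$ \cite{RdF}. Second,
the lattice maximal inequality of Bourgain and Rubio de Francia holds
for every filtration \cite[Section 3]{VY}:
\begin{equation}\label{eq:doob}
\big\|\max_n|\E(\xi|\F_n)|\big\|_{L^2(\Omega;Z)}
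\lesssim_Z\|\xi\|_{L^2(\Omega;Z)} .
\end{equation}
Step 1 below is a sparse domination argument; compare \cite{LN}. Step
3 is Burkholder's good-$\lambda$ method \cite{Bu}, in the form used in
\cite{CV1}.

\begin{proof}
By Lemma \ref{lem:red} we only consider simple symmetric sequences.

\smallskip
{\em Step 1. A pointwise estimate in $E(Y)$.}
Replacing $Z$ by $Z^\theta$, we may take $q$ as large as we like. By
the Aoki--Rolewicz theorem we may then assume that
$[y]=\|y\|_Y^{1/q}$ is subadditive on $Y$. We will show that
$\|[f]\|_{L^2(\Omega;Z)}\lesssim\|[g]\|_{L^2(\Omega;Z)}$, which is
\eqref{eq:dec} for $E(Y)$ with $p=2/q$.

Let $C$ be the constant in \eqref{eq:dec} for $Y$ and $p=1/q$. Put
\[\xi=2C\max_n[g_n]+\max_n[d_n],\]
and let $w\ge0$ be a simple $Z^*$-valued random variable. Fix a point
of $S$, which we suppress, and write $\xi_n=\E(\xi|\F_n)$ and
$w_n=\E(w|\F_n)$. Let $\sigma\le\sigma'\le N$ be stopping times.
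Decoupling in $Y$, applied to
$\one_A\one_{\{\sigma<n\le\sigma'\}}d_n$ with $A\in\F_\sigma$, gives
\[\E([f_{\sigma'}-f_\sigma]\,|\,\F_\sigma)\le\xi_\sigma .\]
Define $\sigma_0=0$ and
\[\sigma_{j+1}=\inf\{n:\sigma_j<n\le N,\
[f_n-f_{\sigma_j}]>2\xi_{\sigma_j}\}.\]
By Markov's inequality,
$\P(\sigma_{j+1}=\infty|\F_{\sigma_j})\ge\frac12$ on
$\{\sigma_j\le N\}$. Since $[d_{\sigma_j}]\le\xi_{\sigma_j}$, we have
$[f]\le3\sum_j\xi_{\sigma_j}\one_{\{\sigma_j\le N\}}$. Hence
\[\E([f]w)\le6\sum_j\E\big(\xi_{\sigma_j}w_{\sigma_j}
\one_{\{\sigma_j\le N<\sigma_{j+1}\}}\big)
\le6\,\E\big(\max_n\xi_n\cdot\max_nw_n\big).\]
Integrate over $S$ and use \eqref{eq:doob} in $Z$ and in $Z^*$. By
duality,
$\|[f]\|_{L^2(\Omega;Z)}\lesssim\|\xi\|_{L^2(\Omega;Z)}$.

\smallskip
{\em Step 2. The estimate for $\xi$.}
By symmetry, $[g_n]\le2\E([g]\,|\,\F_N\vee\sigma(e_1,\dots,e_n))$. So
\eqref{eq:doob} bounds the norm of $\max_n[g_n]$ by a multiple of that
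of $[g]$. For the other term put $a_0=0$, $a_n=\max_{k\le n}[e_k]$ and
\[\hat d_n=[d_n]\one_{\{[d_n]>2a_{n-1}\}},\qquad
\hat e_n=[e_n]\one_{\{[e_n]>2a_{n-1}\}}\le2(a_n-a_{n-1}).\]
The sequences $(r_n\hat d_n)$ and $(r_n\hat e_n)$ are tangent
martingale differences in $Z$. Moreover $\max_n\hat d_n$ is at most
the average of $|\sum_nr_n\hat d_n|$ over the signs. By \eqref{eq:T},
\[\|\max_n\hat d_n\|_{L^2(\Omega;Z)}
\lesssim\Big\|\sum_nr_n\hat e_n\Big\|_{L^2(\Omega;Z)}
\le2\|a_N\|_{L^2(\Omega;Z)} .\]
Since $\max_n[d_n]\le2a_N+\max_n\hat d_n$ and $a_N\le2\max_n[g_n]$,
part (1) follows.

\smallskip
{\em Step 3. Noncommutative Orlicz spaces.}
Let $0<a<b<\infty$ and $\Psi(t)=\min(t^a,t^b)$. For $j\in\Z$ let $Y_j$
be $L^\Psi(\M)$ with the quasi-norm
\[\|x\|_{(j)}=\inf\{\lambda>0:\rho_\Psi(x/\lambda)\le2^j\}.\]
We show that $Y_j$ satisfies \eqref{eq:dec} with $p=b$, uniformly in
$j$. Drop the index and write $\rho=2^{-j}\rho_\Psi$. Then
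$\one_{\{\|x\|>1\}}\le\rho(x)\le\|x\|^a+\|x\|^b$. By \eqref{eq:quasi},
$\|x+y\|\le c(\|x\|+\|y\|)$ with $c\ge1$ depending only on $a$ and
$b$.

In this step a star denotes the running maximum of the quasi-norms.
The increasing sequence $\Lambda_n=\E((g_n^*)^b|\F_N)^{1/b}$ is
predictable. Let $\lambda>0$, $0<\gamma<1$ and $\beta=3c^2$. Let $F$
and $G$ be the sums of the $d_n$ and of the $e_n$ over those $n$ for
which
\[\lambda<f_{n-1}^*\le\beta\lambda\quad\text{and}\quad
\Lambda_n\le\gamma\lambda .\]
These indices form a predictable interval. Hence $G$ is the decoupled
sum corresponding to $F$, and
$\E(\|G\|^b|\F_N)\le(2c\gamma\lambda)^b\one_{\{f_N^*>\lambda\}}$. If
$f_N^*>\beta\lambda$ and $\Lambda_N\vee d_N^*\le\gamma\lambda$, then
$\beta\lambda<c^2(2\lambda+\|F\|)$, so $\|F\|>\lambda$. By Theorem
\ref{thm:main} and Remark \ref{rem:ex}(ii),
\[\P(f_N^*>\beta\lambda,\ \Lambda_N\vee d_N^*\le\gamma\lambda)
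\le\E\rho(F/\lambda)\lesssim\E\rho(G/\lambda)
\lesssim\gamma^a\,\P(f_N^*>\lambda).\]
Integrating against $\lambda^{b-1}d\lambda$ and choosing $\gamma$
small, we get
\[\E(f_N^*)^b\lesssim\E(g_N^*)^b+\E(d_N^*)^b\lesssim\E\|g\|^b .\]
The last step uses $\P(d_N^*>t)\le2\P(e_N^*>t)$ and L\'evy's
inequality, for which see \cite[Section 2]{CV2}. All constants depend
only on $a$ and $b$. It follows that the $\ell^b$-sum $Y$ of the
spaces $Y_j$ has the decoupling property.

\smallskip
{\em Step 4. An embedding of $E(\M)$ into $E(Y)$.}
Since $Z$ has finite cotype, its upper Boyd index is finite
\cite[Section 2.b]{LT}. So for some $0<\eta\le1$ the norm $\beta_i$ of
the dilation $h\mapsto h(2^i\,\cdot)$ on $Z$ satisfies
$\beta_i\le2^{-i}$ for $i\le0$ and $\beta_i\lesssim2^{-\eta i}$ for
$i>0$. In Step 3 take $a=1/(4q)$ and $b=4/(q\eta)$. Put $c_i=2^{2qi}$
for $i\le0$ and $c_i=2^{q\eta i/2}$ for $i>0$. Then
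\[\sum_{i\in\Z}2^i\Psi(1/c_i)<\infty,\qquad
\sum_{i\in\Z}c_i^{1/q}\beta_i<\infty .\]
We have
$\rho_\Psi(x/\lambda)\le\sum_i2^{j+i}\Psi(\mu_{2^{j+i}}(x)/\lambda)$.
Together with the convergence of the first series and the bound
$\mu_{2^j}(x)\le\|x\|_{(j)}$, this gives
\[\mu_{2t}(x)\le\|x\|_{(j)}\lesssim\sup_{i\in\Z}c_i\,\mu_{2^it}(x),
\qquad 2^{j-1}<t\le2^j .\]
By the convergence of the second series, both outer expressions have
quasi-norm in $E$ comparable to $\|\mu(x)\|_E$. Send $x$ to the
function whose value on $(2^{j-1},2^j]$ is $x$, placed in the summand
$Y_j$. This map is an isomorphic embedding of $E(\M)$ into $E(Y)$, so
(2) follows from (1).
\end{proof}

The two parts of Theorem \ref{thm:lattice} extend the result on
$L^1(S;Y)$ in different directions. Our method does not combine them,
because Lemmas \ref{lem:upper} and \ref{lem:online} rely on the
determinant.

\begin{problem}
Let $Y$ be an operator space such that the vector-valued Schatten
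classes $\mathcal S_p[Y]$ are UMD for all $1<p<\infty$. Does
$\mathcal S_1[Y]$ have the decoupling property?
\end{problem}

\end{document}
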